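\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathscr P\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Idempotents of given rank in planar diagram monoids:\\ meanders and a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of idempotents in the Kauffman monoid of degree $n$ is within a constant factor of the number of meanders with $2\lceil n/2\rceil$ crossings, and that the proportion having rank $r$ decays exponentially in $r$, uniformly in $n$. These results extend to arbitrary non-negative loop weights, and hence to the twisted planar partition monoid. For the Jones, Kauffman and Motzkin monoids, we give an asymptotic formula for the number of idempotents whose rank is a proportion of the degree lying above a critical value, and we find the growth rate below that value. In the Motzkin case we prove that the critical value is positive, and obtain a second asymptotic formula below it.
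\end{abstract}

\section{Introduction}

The Jones, Kauffman and Motzkin monoids $\J_n$, $\K_n$ and $\M_n$ record how the planar diagrams of knot theory and statistical mechanics compose \cite{BH,BDP,HR}. For their non-planar relatives, the idempotents can be counted by explicit formulae and recurrences \cite{D1}. The planar problem is harder, because it contains the enumeration of meanders.

Dolinka, East, Evangelou, FitzGerald, Ham, Hyde, Loughlin and Mitchell \cite{D2} classified the idempotents of the three planar monoids. They expressed their number, in total and by rank, as sums over exponentially many diagrams, and evaluated the totals for $n\le30$ (for $n\le19$ in the Motzkin case). Our aim is to find the size of these sums for large $n$. The Kauffman monoid presents a particular difficulty. Its rank $1$ idempotents are counted by the meandric numbers $Q_m$, whose growth rate is unknown, so no explicit estimate is available to start from. We prove nevertheless that
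\[
Q_{\lceil n/2\rceil}\le |E(\K_n)|\le C\,Q_{\lceil n/2\rceil}
\]
for an absolute constant $C$. The proof also covers the twisted planar partition monoid, to which the counting methods of \cite{D2} were not extended.

We then let the rank $r$ grow in proportion to $n$. Each of the three families has a critical density $x_c<1$. When $x_c<r/n<1$, the number of rank $r$ idempotents is asymptotic to an exponential term times a multiple of $n^{-1/2}$. For the Motzkin monoid we show that $x_c>0$, and that below $x_c$ the number is instead asymptotic to $a_r9^n/(n-r/x_c)^3$, where $a_r$ does not depend on $n$.

Section \ref{s:existing} recalls what is known. Section \ref{s:twisted} compares idempotents with meanders, leading to Theorems \ref{t:weights} and \ref{t:K}. Section \ref{s:large} treats large ranks (Theorem \ref{t:large}), and Section \ref{s:M} establishes the phase transition (Theorem \ref{t:M}). Section \ref{s:values} gives some values and lists the questions we have not settled. For the products in the various monoids, see \cite{D2,HR}.

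\section{Existing results}\label{s:existing}

Place points $1,\dots,n$ on a horizontal line. A \emph{half-diagram} of degree $n$ consists of non-crossing arcs, called \emph{hooks}, joining disjoint pairs of points, together with vertical \emph{rays} at some of the other points. No ray may be enclosed by a hook. The remaining points are \emph{singletons}. A hook is \emph{outer} if no other hook encloses it. A \emph{diagram} is a pair of half-diagrams of the same degree, the \emph{upper} one drawn above the line and the \emph{lower} one below. Its components are paths and \emph{loops}. A \emph{strand} is a path joining an upper ray to a lower ray. Its \emph{length} is its number of points, which may be $1$.

We identify the rank $r$ elements of $\M_n$ with the diagrams of degree $n$ having $r$ rays on each side; these are the interface graphs of \cite{D2}. The elements of $\J_n$ are those without singletons. We have $\K_n=\mathbb N\times\J_n$, where the first coordinate counts the loops discarded when forming products. We write $E(S)$ for the set of idempotents of $S$, and $E_r(S)$ for those of rank $r$.

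\begin{prop}[{\cite[Proposition 3.4 and Corollary 3.6]{D2}}]
An element of $\M_n$ is an idempotent if and only if each of its rays lies on a strand. The idempotents of $\K_n$ are the pairs $(0,\al)$ for which every component of $\al$ is a strand. \qed
\end{prop}

We identify $(0,\al)$ with $\al$. By planarity, the $i$th upper ray of an idempotent is joined to its $i$th lower ray.

Let $\Delta(S)$ be the set of idempotents of rank at most $1$. For a loop $\gamma$, let $u_\gamma$ and $l_\gamma$ count its outer hooks on the two sides, including only those to the left of every ray on their side. Theorems 3.16 and 3.17 of \cite{D2} say that
\[
|E(S)|=\sum_{\al\in\Delta(S)}\prod_\gamma(u_\gamma l_\gamma+1)\quad(S=\J_n,\M_n),
\qquad
|E(\K_n)|=\sum_{\al\in\Delta(\J_n)}\prod_\gamma u_\gamma l_\gamma,
\]
where $\gamma$ runs over the loops of $\al$. Theorem 3.19 of \cite{D2} refines these by rank. Kauffman \cite{Kau} has recently discussed the construction of idempotents from generalised meanders, viewed as factorisations of identity morphisms.

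A \emph{meander} is a diagram consisting of a single loop, and $Q_m$ is the number of meanders of degree $2m$. Albert and Paterson \cite{AP} showed that $\rho=\lim Q_m^{1/m}$ lies between $11.380$ and $12.901$, and Argunov \cite{Arg} proves that $Q_{m+1}/Q_m\to\rho$. Di Francesco, Golinelli and Guitter \cite{DGG} conjecture that $Q_m\sim c\rho^mm^{-(29+\sqrt{145})/12}$.

Finally, let $\mu(n,r)$ be the number of half-diagrams of degree $n$ with $r$ rays. The ballot formula $\mu(n,r)=\frac{r+1}{n+1}[y^{r+1}](y^{-1}+1+y)^{n+1}$ gives the standard estimates
\begin{equation}\label{e:mu}
\mu(n,r)\le C(r+1)3^nn^{-3/2}\qquad\text{and}\qquad\mu(n,0)\sim c\,3^nn^{-3/2}.
\end{equation}
Here and below, $C$ and $c$ are positive constants that may change from line to line.

\section{Idempotents of twisted monoids}\label{s:twisted}

Diagrams in this section have no singletons. An idempotent can be turned into a diagram without rays by joining its rays in pairs. The difficulty is to recover the idempotent without losing a factor that depends on $n$. We do this first for diagrams with rays on one side only, and then reduce the general case to that one.

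\subsection{Loop weights}

Colour the regions of a diagram alternately black and white, so that the segment $(i,i+1)$ of the line is black when $i$ is odd. Call a loop \emph{odd} or \emph{even} according to the parity of its least point. Thus a loop is odd precisely when the region immediately inside it is black. Call a diagram \emph{closed} if it has no rays. We note two facts.
\begin{itemize}
\item[(P1)] If a point lies outside a loop, then the first point of the loop to its right, if there is one, has the parity of the loop. This is because the line enters the loop there.
\item[(P2)] In a closed diagram, a loop containing an outer hook is odd, since it borders the unbounded region.
\end{itemize}

Fix $p,q\ge0$; constants in this section may depend on them. A diagram with $a$ odd loops and $b$ even loops has \emph{weight} $w=p^aq^b$, where $0^0=1$. If it is closed and non-empty, then $a\ge1$, and it also has \emph{reduced weight} $w_0=p^{a-1}q^b$. Put
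\[
W_{n,r}=\sum_{\al\in E_r(\J_n)}w(\al),\qquad Z_m=\sum_\om w_0(\om),
\]
where $\om$ runs over the closed diagrams of degree $2m$. For $p=q=0$ these are $|E_r(\K_n)|$ and $Q_m$. Deleting the last point of a closed diagram, and turning its two hooks into rays, gives a bijection onto $E_1(\J_{2m-1})$. So (P2) yields
\begin{equation}\label{e:rank1}
Z_m=W_{2m-1,1}.
\end{equation}

The next proof follows Kesten's pattern argument \cite{Kes}. The same zigzag move is used for meanders in \cite{Arg}.

\begin{lemma}\label{l:ratio}
There is a constant $A\ge1$ such that $Z_{m+1}\le AZ_m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Substituting a rank $1$ diagram for the first point of a closed diagram gives $Z_{a+b-1}\ge Z_aZ_b$. Also $1\le Z_m\le(16\max(1,p,q))^m$. By Fekete's lemma, $Z_m^{1/m}$ has a finite limit $R\ge1$, and $Z_m\le R^m$.

Call a point $v$ a \emph{centre} if $\{v-1,v\}$ is an upper hook and $\{v,v+1\}$ is a lower hook. These three points can be contracted to one, and conversely any point can be expanded into such a zigzag. Neither operation changes $w_0$, and an expansion creates at most one additional centre.

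Let $j=\lfloor m/(4R)\rfloor$, and let $Z'_m$ be the contribution to $Z_m$ from diagrams with at most $j$ centres. Expand any $j$ points of such a diagram. The result has at most $2j$ centres, and the operation can be reversed once we know which of them were used. Hence
\[
\binom{2m}{j}Z'_m\le4^jZ_{m+j}\le(4R)^jR^m.
\]
As $\binom{2m}j\ge(8R)^j$, we get $Z_m'\le2^{-j}R^m\le Z_m/2$ for large $m$. Contracting one centre in each of the other diagrams now gives $jZ_m/2\le2mZ_{m-1}$.
\end{proof}

\subsection{One-sided diagrams}

A diagram is \emph{one-sided} if it has upper rays but no lower rays. Number its rays $1,\dots,2k$ from left to right. Its paths pair these numbers in a non-crossing matching, which we call its \emph{pattern}. A pair of the form $\{i,i+1\}$ is \emph{short}. The \emph{rainbow closure} is obtained by joining ray $i$ to ray $2k+1-i$ for each $i$, and we call the new hooks \emph{rainbow hooks}.

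A \emph{cup} consists of two consecutive points, joined by a lower hook and each carrying an upper ray. Inserting a cup immediately before a ray preserves the weight and adds at most one short pair.

Let $T_{m,k}$ be the total weight of the one-sided diagrams of degree $2m$ with $2k$ rays whose patterns have at most seven short pairs.

\begin{prop}\label{p:one}
There are constants $C$ and $\zeta<1$ such that $T_{m,k}\le C\zeta^kZ_m$ for all $m,k\ge1$.
\end{prop}

\begin{proof}
Fix an integer $H\ge2(8A)^4$, and put
\[
P=2+2\sum_{\ell=1}^H\ell\,15^\ell,\qquad h=k+P,\qquad j=\lfloor h/H\rfloor.
\]
From each diagram $\al$ counted by $T_{m,k}$ we construct closed diagrams in four steps. Only the last step involves a choice.

\medskip\noindent\emph{Step 1: choosing a shift.}
On the left of $\al$, add $2P$ points carrying upper rays and joined by $P$ nested lower hooks. The result has $2h$ rays, the first at the point $1$, and its pattern $\sigma$ has at most eight short pairs. The points after ray $i$ and before the next ray, or the end, form the $i$th \emph{gap}. They are matched among themselves by upper hooks, so every gap has even length. Let the $g$th gap be the first one of greatest length.

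The sums $x+y$ for $\{x,y\}\in\sigma$ take at most $15$ values. Indeed, the nesting forest of $\sigma$ has at most eight leaves, and hence at most seven vertices with two or more children. A pair $\{x,y\}$ with $x<y$ and exactly one child has the same sum as that child, which is $\{x+1,y-1\}$.

Call $s\in\{0,\dots,h-1\}$ \emph{forbidden} if
\begin{equation}\label{e:forbid}
\ell(2g-2s+1)\equiv a_1+\dots+a_\ell\pmod{2h}
\end{equation}
for some $1\le\ell\le H$ and some $a_1,\dots,a_\ell$ among these sums. Each such congruence has at most $\ell$ solutions $s$, so fewer than $P/2$ values are forbidden. Take the least $s$ that is not forbidden and satisfies $s\equiv g-h\pmod 2$. Then $s<P$.

\medskip\noindent\emph{Step 2: centring the longest gap.}
Rotate the points cyclically, moving an initial segment that ends just before a ray to the right-hand end, so that the chosen gap becomes the $(h+s)$th. Hooks remain non-crossing, and rays remain unenclosed. An even number of rays is moved, and hence an even number of points. Rays lie outside all loops, so by (P1) the weight is unchanged. Now insert $s$ cups immediately after the chosen gap. There are then $h+s$ rays on each side of it.

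Keep the labels from Step 1 on the old rays, and read them modulo $2h$. The $i$th ray to the left of the chosen gap has label $g+1-i$. For $i>2s$, the $i$th ray to its right has label $g+i-2s$. So a rainbow hook avoiding the new cups joins rays whose labels sum to $2g-2s+1$.

Suppose a loop of the rainbow closure avoids the new cups and has $\ell\ge1$ rainbow hooks. Adding the labels of its $2\ell$ rays along these hooks, and also along the pairs of $\sigma$, gives a congruence of the form \eqref{e:forbid}. Hence $\ell>H$. It follows that the rainbow hooks lie on at most $j+s$ loops.

\medskip\noindent\emph{Step 3: merging loops.}
Suppose the rainbow hooks lie on more than one loop. Take the outermost two consecutive rainbow hooks that lie on different loops, say $\{x,y\}$ and $\{x',y'\}$ with $x<x'<y'<y$. Insert cups immediately before $x$ and $y'$. In the new rainbow closure, one cup connects $y$ to $y'$ and the other connects $x$ to $x'$, while the other rainbow hooks are unchanged. So the two loops have merged. Repeat until all rainbow hooks lie on one loop.

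\medskip\noindent\emph{Step 4: adding detours.}
Choose $j$ of the rainbow hooks, in one of at least $\binom hj\ge H^j$ ways. For each chosen hook $\{x,y\}$, with $x<y$, insert a cup $a,a'$ immediately before $x$ and a cup $b,b'$ immediately before $y$. The new closure has hooks $\{x,b\}$, $\{a',b'\}$ and $\{a,y\}$. So $x$ is still connected to $y$, by way of $b,b',a',a$.

\medskip
Let $\beta$ be the final one-sided diagram, $\om$ its rainbow closure, and $N$ the number of cups inserted in Steps 2--4. Then
\[
N\le s+2(j+s)+2j\le4j+3P,
\]
and $\om$ has degree $2(m+P+N)$. The closure creates one loop, which is odd by (P2). Thus $w_0(\om)=w(\al)$.

We now bound the number of ways in which a given $\om$ can arise. Its degree determines $N$. The insertions create only empty gaps, and Steps 3 and 4 keep the chosen gap in the middle. So every rainbow hook encloses a longest gap, whereas every other upper hook lies within a gap. The rainbow hooks are therefore the $h+N$ longest upper hooks of $\om$, and $\om$ determines $\beta$.

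The rotation adds at most one short pair, so the pattern of $\beta$ has at most $N+9$ of them. Assign each pair of this pattern to the leftmost short pair that it encloses or equals. This divides the pairs into at most $N+9$ nested chains. Any pair inside an inserted pair was itself inserted, so the inserted pairs form an innermost segment of each chain. There are thus at most $\binom{2N+8}{N}\le2^{2N+9}$ possibilities for the set of inserted pairs. Deleting these and undoing the rotation, in one of at most $2h$ ways, recovers $\al$. The cups from Step 4 form one of at most $2^{N+9}$ sets of short pairs, and this set determines the choice made in that step. By Lemma \ref{l:ratio},
\[
H^jT_{m,k}\le\sum_{N\le4j+3P}2h\,8^{N+6}A^{P+N}Z_m\le Ch(8A)^{4j}Z_m.
\]
Hence $T_{m,k}\le Ch2^{-j}Z_m$, and any $\zeta$ with $2^{-1/H}<\zeta<1$ will do.
\end{proof}

\subsection{The number of idempotents}

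We can now prove the main result of this section. The Cauchy--Schwarz inequality lets us trade rays on two sides for two sets of rays on one side.

\begin{thm}\label{t:weights}
For any $p,q\ge0$ there are constants $A,C\ge1$ and $\theta<1$ such that
\[
A^{-r}Z_{\lceil n/2\rceil}\le W_{n,r}\le C\theta^rZ_{\lceil n/2\rceil}
\]
whenever $1\le r\le n$ and $r\equiv n\pmod2$.
\end{thm}

\begin{proof}
Appending a strand of length $1$ on the right gives $W_{n,r}\le W_{n+1,r+1}$. Thus $W_{n,r}\ge W_{n-r+1,1}$, and the lower bound follows from \eqref{e:rank1} and Lemma \ref{l:ratio}. For the same reason, it is enough to prove the upper bound when $n=2m$ and $r=2k$.

Call a set $U$ of upper hooks of a closed diagram $\om$ \emph{exposed} if it contains every upper hook that encloses one of its members. Replacing each member of a non-empty exposed set by two rays gives a one-sided diagram $\om_U$. Call an exposed set $U$ \emph{admissible} if
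\begin{itemize}
\item[(i)] it consists of $k$ hooks, all on one loop;
\item[(ii)] at most two of its members are innermost in $U$; and
\item[(iii)] the pattern of $\om_U$ has at most two short pairs.
\end{itemize}
Let $X(\om)$ be the number of admissible sets, and let $\bar\om$ be the reflection of $\om$ in the line.

Given $\al\in E_{2k}(\J_{2m})$, join upper ray $i$ to upper ray $1-i$, and lower ray $i$ to lower ray $3-i$, with labels read modulo $2k$. Both matchings are non-crossing and have at most two short pairs. Their composite is $i\mapsto i+2$, so the strands become a single loop. We obtain a closed diagram $\om$ with $w_0(\om)=w(\al)$, together with admissible sets for $\om$ and $\bar\om$. These data determine $\al$. Since $w_0(\bar\om)=w_0(\om)$,
\begin{equation}\label{e:CS}
W_{2m,2k}\le\sum_\om w_0(\om)X(\om)X(\bar\om)\le\sum_\om w_0(\om)X(\om)^2.
\end{equation}

Let $U_1$ and $U_2$ be admissible for $\om$. Then $U=U_1\cup U_2$ is exposed, has size $\ell$ with $k\le\ell\le2k$, and has at most four innermost members. We claim that the pattern of $\om_U$ has at most seven short pairs.

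Let $x<y$ be points carrying consecutive rays of $\om_U$ that are joined by a path. If both are ends of hooks in $U_1$, they give a short pair of $\om_{U_1}$, and similarly for $U_2$. This accounts for at most four pairs. Otherwise one of the two hooks lies in $U_1\setminus U_2$ and the other in $U_2\setminus U_1$. Neither encloses the other, since both sets are exposed. So $x$ is a right end and $y$ is a left end. The number of places where a right end of $U$ is followed by a left end is one less than the number of innermost members, so is at most three. This proves the claim.

The hooks of $U$ lie on at most two loops, and at least one of these is odd by (P2). So $w_0(\om)\le\max(1,p,q)\,w(\om_U)$. Given $\om_U$, the set $U$ is specified by a bracket word of length $2\ell$ with at most eight runs. Each $U_i$ is then specified by at most two innermost members. Hence $O(k^{12})$ triples $(\om,U_1,U_2)$ give the same $\om_U$. By \eqref{e:CS} and Proposition \ref{p:one},
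\[
W_{2m,2k}\le Ck^{12}\sum_{\ell=k}^{2k}T_{m,\ell}\le Ck^{12}\zeta^kZ_m.
\]
Now take any $\theta$ with $\sqrt\zeta<\theta<1$.
\end{proof}

Setting $p=q=0$, and noting that $E_0(\K_n)$ is empty for $n\ge1$, gives the following.

\begin{thm}\label{t:K}
There are absolute constants $A,C\ge1$ and $\theta<1$ such that, for all $n\ge1$,
\[
Q_{\lceil n/2\rceil}\le|E(\K_n)|\le C\,Q_{\lceil n/2\rceil},
\]
and $A^{-r}Q_{\lceil n/2\rceil}\le|E_r(\K_n)|\le C\theta^rQ_{\lceil n/2\rceil}$ whenever $1\le r\le n$ and $r\equiv n\pmod 2$. \qed
\end{thm}

\begin{rem}
In particular, $|E(\K_n)|^{1/n}\to\sqrt\rho$, and the rank of a uniformly random idempotent of $\K_n$ has an exponential tail, uniformly in $n$. For any real $\xi$, the number $|E(\K_n)|$ has order $\rho^{n/2}n^{-\xi}$ if and only if $Q_m$ has order $\rho^mm^{-\xi}$. So the exponent predicted in \cite{DGG} is correct for one sequence exactly when it is correct for the other.
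\end{rem}

Another choice of weights deals with the twisted planar partition monoid $\PP_n^\tau$.

\begin{cor}
Let $P_n$ be the number of ordered pairs of non-crossing partitions of $\{1,\dots,n\}$ whose join, in the lattice of all partitions, has one block. Then $P_n\le|E(\PP_n^\tau)|\le CP_n$ and $|E_r(\PP_n^\tau)|\le C\theta^rP_n$, for absolute constants $C$ and $\theta<1$.
\end{cor}

\begin{proof}
The isomorphism $\PP_n\to\J_{2n}$ of \cite{HR} sends a partition to the outline of its thickened blocks. Blocks become black regions, and the rank is doubled. The idempotents of $\PP_n^\tau$ correspond to the idempotents of $\PP_n$ that produce no floating component when squared. Floating components are the bounded black regions of the associated diagram, and these correspond to its odd loops by taking outer boundaries. So for $(p,q)=(0,1)$ we have $|E_r(\PP_n^\tau)|=W_{2n,2r}$, $W_{2n,0}=0$ and $Z_n=P_n$. Now use Theorem \ref{t:weights} and $W_{2n,2}\ge W_{2n-1,1}=Z_n$.
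\end{proof}

\section{Idempotents of large rank}\label{s:large}

Let $S_n$ be one of $\J_n$, $\K_n$ or $\M_n$, and put $e_{n,r}=|E_r(S_n)|$. In the first two cases we consider only $r\equiv n\pmod2$. We use a renewal argument, in the manner of the Ornstein--Zernike theory of self-avoiding walks \cite{CC}.

\subsection{Indecomposable idempotents}

Placing idempotents side by side shows that $|E(S_n)|$ is supermultiplicative. So $\kappa=\lim|E(S_n)|^{1/n}$ exists and $|E(S_n)|\le\kappa^n$. In the three cases, $\kappa$ equals $4$, $\sqrt\rho$ and $9$, respectively, and $e_{n,1}^{1/n}\to\kappa$. For $\K_n$ this follows from Theorem \ref{t:K}. For the others, compare the size of the monoid with $|E_1(\J_{2m-1})|=|\J_m|^2$ or with $|E_1(\M_n)|\ge\mu(n-1,0)^2$.

A \emph{cut} of a diagram is a segment $(i,i+1)$, with $1\le i<n$, that has no hook above or below it. A non-empty diagram without cuts is \emph{indecomposable}. Let $e^*_{n,r}$ count the indecomposable members of $E_r(S_n)$, and put $I(z,t)=\sum e^*_{n,r}z^nt^r$. Splitting at every cut gives
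\begin{equation}\label{e:F}
F(z,t):=\sum_{n,r\ge0}e_{n,r}z^nt^r=\frac1{1-I(z,t)}.
\end{equation}

For $0<z\le1/\kappa$, let $t(z)$ be the largest $t$ with $I(z,t)\le1$. Equivalently, $t(z)$ is the radius of convergence of $F(z,\cdot)$. We have $I(z,t)\ge zt$, and $F(z,t)\le\sum_n(\kappa zt)^n$ for $t\ge1$. Therefore
\begin{equation}\label{e:t}
1\le1/(\kappa z)\le t(z)\le1/z,
\end{equation}
where the endpoint $z=1/\kappa$ is covered by monotone convergence. Monotone convergence also shows that $t(z)$ decreases to $t_c:=t(1/\kappa)$ as $z$ increases to $1/\kappa$.

An indecomposable idempotent can still be cut along a strand, provided that the strand is duplicated.

\begin{lemma}\label{l:cut}
Let $\al\in E_r(S_n)$ be indecomposable, and let $\Gamma$ be a set of $j$ strands of $\al$, of total length $\ell$. Cutting along $\Gamma$ gives a sequence of $j+1$ indecomposable idempotents, of total degree $n+\ell$ and total rank $r+j$. This sequence determines $\al$ and $\Gamma$.
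\end{lemma}

\begin{proof}
By iteration, it suffices to treat one strand $\gamma$. With its rays, it divides the plane into a left side and a right side. Delete all components on the right to obtain $\al'$, and all components on the left to obtain $\al''$. After relabelling, these are idempotents from the same family, in which $\gamma$ is respectively the last and the first strand. The points of $\gamma$ divide the line into intervals lying alternately on the left and on the right. The contents of the former are recorded by $\al'$, and those of the latter by $\al''$. So $\al$ and $\gamma$ can be recovered.

No point of $\al'$ lies beyond the greatest point of $\gamma$, and no cut lies between two points of $\gamma$. Any cut of $\al'$ would therefore precede the least point of $\gamma$. Nothing was deleted there, so it would also be a cut of $\al$. Thus $\al'$ is indecomposable, and by symmetry so is $\al''$.
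\end{proof}

\begin{lemma}\label{l:gap}
Let $0<z<1/\kappa$ and $t=t(z)$. Then $I$ converges in a neighbourhood of $(z,t)$, and $I(z,t)=1$.
\end{lemma}

\begin{proof}
Choose $K$ with $\kappa zt^{1/K}<1$. If $n>Kr$, then $e^*_{n,r}z^nt^r\le(\kappa zt^{1/K})^n$. If $n\le Kr$, then at least $r/2$ strands of any member of $E_r(S_n)$ have length at most $2K$. Cutting along $j$ of them, Lemma \ref{l:cut} gives
\[
\binom{\lceil r/2\rceil}{j}z^{2Kj}\,e^*_{n,r}z^nt^r\le I(z,t)^{j+1}\le1.
\]
With $j=\lfloor z^{2K}r/4\rfloor$, this yields $e^*_{n,r}z^nt^r\le2^{-j}$. In both cases $e^*_{n,r}z^nt^r\le Ce^{-cn}$. As $r\le n$, this proves the first assertion. The second follows from continuity and the maximality of $t(z)$.
\end{proof}

\subsection{An asymptotic formula}

By Lemma \ref{l:gap} and the implicit function theorem, $t(z)$ is analytic on $(0,1/\kappa)$. Write $z=e^u$ and $\psi(u)=-\log t(e^u)$. Let $(X,Y)$ be a random vector taking the value $(n,r)$ with probability $e^*_{n,r}z^nt(z)^r$. Differentiating $\sum e^*_{n,r}e^{nu-r\psi(u)}=1$ twice gives
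\[
\psi'(u)=\frac{\EE X}{\EE Y},\qquad\psi''(u)=\frac{\EE\big[(X-\psi'(u)Y)^2\big]}{\EE Y}.
\]
Both $(1,1)$ and $(3,1)$ have positive probability, so $\psi''>0$. By \eqref{e:t}, $\psi(u)-u$ is bounded, so $\psi'(u)\to1$ as $u\to-\infty$. Hence
\[
x(z):=\frac{\EE Y}{\EE X}=-\frac{t(z)}{zt'(z)}
\]
decreases strictly from $1$ to a limit $x_c\in[0,1)$ as $z$ increases from $0$ to $1/\kappa$. We call $x_c$ the \emph{critical density} of the family.

\begin{thm}\label{t:large}
Let $S_n$ be $\J_n$, $\K_n$ or $\M_n$, and let $d$ be $2$, $2$ or $1$, respectively.
\begin{itemize}
\item[\emph{(i)}] Uniformly for $r/n$ in compact subsets of $(x_c,1)$, and with $z=e^u$ defined by $x(z)=r/n$,
\[
|E_r(S_n)|=\frac{d+O(1/n)}{\EE Y\sqrt{2\pi r\psi''(u)}}\;z^{-n}\,t(z)^{-r}.
\]
\item[\emph{(ii)}] If $r\ge1$ and $r/n\to x\in[0,x_c]$ as $n\to\infty$, then $|E_r(S_n)|^{1/n}\to\kappa t_c^{-x}$.
\end{itemize}
\end{thm}

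\begin{proof}
(i). We extract coefficients as in Bender's local limit theorem \cite{Ben}. Put $t=t(z)$, and suppose that $|z'|=z$, $|t'|\le t$ and $I(z',t')=1$. The triangle inequality forces $(z')^a(t')^b=z^at^b$ whenever $e^*_{a,b}>0$. The values $(a,b)=(1,1)$ and $(3,1)$ give $(z',t')=\pm(z,t)$. For $\M_n$, the value $(1,0)$ excludes the negative sign. In the other two cases, $I$ is unchanged when both arguments are negated.

So for small real $\phi$, the function $1-I(ze^{i\phi},\cdot)$ has just one zero in a disc of radius slightly greater than $t$. This zero is $t_\phi=e^{-\psi(u+i\phi)}$, and it is simple. By \eqref{e:F} and the residue theorem,
\[
\sum_ae_{a,r}(ze^{i\phi})^a=\frac{e^{r\psi(u+i\phi)}}{t_\phi\,\partial_tI(ze^{i\phi},t_\phi)}+O(t^{-r}e^{-cr}).
\]
For $\phi$ bounded away from the multiples of $2\pi/d$, there is no zero in a slightly enlarged disc, and the sum is $O(t^{-r}e^{-cr})$.

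Multiply by $z^{-n}e^{-in\phi}/(2\pi)$ and integrate over $\phi$. The $d$ peaks contribute equally. At $\phi=0$ the denominator above equals $\EE Y$, and since $n=r\psi'(u)$,
\[
r\psi(u+i\phi)-in\phi=r\psi(u)-\tfrac12r\psi''(u)\phi^2+O(r|\phi|^3).
\]
Laplace's method gives the formula. All the estimates are uniform for $z$ in a compact subset of $(0,1/\kappa)$.

\medskip\noindent(ii). Since $I(1/\kappa,t_c)\le1$, induction using $F=1+IF$ gives $e_{n,r}\le\kappa^nt_c^{-r}$. If $x=0$, the matching lower bound follows from $e_{n,r}\ge e_{n-r+1,1}$. If $x>0$, fix $z<1/\kappa$, and take $n'=r/x(z)+O(1)$ with $n'\equiv r-1\pmod2$. As $x(z)>x$, we have $n-n'\to\infty$. By (i),
\[
e_{n,r}\ge e_{n',r-1}\,e_{n-n',1}=z^{-n'}t(z)^{-r}\kappa^{n-n'}e^{o(n)}\ge\kappa^nt(z)^{-r}e^{o(n)}.
\]
Now let $z\to1/\kappa$.
\end{proof}

\section{The phase transition for Motzkin idempotents}\label{s:M}

In this section $S_n=\M_n$, and we put $f(n,r)=e^*_{n,r}9^{-n}t_c^r$. Recall that $\sum f(n,r)\le1$ and $1\le t_c\le9$. The proof of Lemma \ref{l:gap} fails at $z=1/9$, because large degree is no longer penalised. We show instead that long strands are rare.

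\subsection{Indecomposable idempotents at the critical point}

Take a uniformly random rank $r$ element of $\M_n$, and reveal the positions of its rays. A \emph{query} selects a point and a side on which the status of that point is still unknown. It reveals either the hook there or that the point is a singleton on that side.

\begin{lemma}\label{l:query}
There is an absolute constant $\eta>0$ such that each query reveals a singleton with probability at least $\eta$, conditionally on everything revealed before.
\end{lemma}

\begin{proof}
The known rays and hooks divide each half-plane into regions. Conditionally, the unrevealed points of the various regions carry independent, uniformly random, non-crossing partial matchings. If the relevant region has $m$ such points, the probability in question is $\mu(m-1,0)/\mu(m,0)$. This is bounded away from $0$ by \eqref{e:mu}.
\end{proof}

\begin{prop}\label{p:critical}
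We have $f(n,r)\le Ce^{-cr}n^{-3}$ for all $n\ge1$ and $r\ge0$.
\end{prop}

\begin{proof}
By \eqref{e:mu},
\begin{equation}\label{e:crude}
f(n,r)\le\mu(n,r)^29^{r-n}\le C(r+1)^29^rn^{-3},
\end{equation}
so we may assume that $r$ is large. Choose an integer $K$ with $(1-\eta)^{K-1}\le1/18$. Follow the paths from the upper rays in turn, using queries. For an idempotent whose strands have total length greater than $Kr$, the first $(K-1)r$ queries reveal no singleton. By Lemma \ref{l:query}, such idempotents contribute at most $C(r+1)^22^{-r}n^{-3}$ to $f(n,r)$.

Let $f'$ be the remaining contribution, and let $\al$ be one of the idempotents it counts. Put $b=\lceil\sqrt r\rceil$. Divide the first $b\lfloor r/b\rfloor$ strands into consecutive blocks of size $b$, and select the first shortest strand of each block. There are at most $\sqrt r$ selected strands, of total length at most $K\sqrt r$. At least $r/3$ of the other strands have length at most $2K$. Choose any $j$ of these, and cut $\al$ along both the selected and the chosen strands.

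Give an idempotent of degree $m$ and rank $s$ the weight $9^{-m}t_c^s$. The product of the weights of the pieces is at least $9^{-2Kj-K\sqrt r}$ times the weight of $\al$. By Lemma \ref{l:cut}, the pieces determine $\al$ and the chosen strands. There are $j+\lfloor r/b\rfloor+1\le r+1$ pieces, each of rank at most $2b$, and their total degree lies between $n$ and $n+Kr$. In particular, some piece has degree at least $n/(r+1)$.

To sum over all such sequences, first fix the position of that piece, and then the other pieces, whose weights sum to at most $1$ in each position. There remain at most $(Kr+1)(2b+1)$ possibilities for its degree and rank. By \eqref{e:crude}, each contributes at most $e^{C\sqrt r}n^{-3}$. Hence
\[
\binom{\lceil r/3\rceil}{j}9^{-2Kj}f'\le e^{C\sqrt r}n^{-3}.
\]
Taking $j=\lfloor9^{-2K}r/6\rfloor$ gives $f'\le2^{-j}e^{C\sqrt r}n^{-3}$, as required.
\end{proof}

The next proof uses a Motzkin analogue of the infinite diagram of Curien, Kozma, Sidoravicius and Tournier \cite{CKST}. F\'eray and Th\'evenin \cite{FT} proved that random closed diagrams without singletons converge locally to that diagram.

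\begin{lemma}\label{l:limit}
For each $r\ge0$, the limit $g_r=\lim_{n\to\infty}n^3f(n,r)$ exists. Moreover, $g_0>0$.
\end{lemma}

\begin{proof}
Every rank $0$ element with the upper hook $\{1,n\}$ is an indecomposable idempotent. So $e^*_{n,0}\ge\mu(n-2,0)\mu(n,0)$, and the second assertion will follow from the first.

Suppose $r=2k$. Join rays $2i-1$ and $2i$ on each side, for every $i$. This identifies the rank $r$ elements with the rank $0$ elements having $k$ marked outer hooks on each side. Thus $e^*_{n,r}=\mu(n,0)^2\,\EE L_n$, where $L_n$ counts the markings of a uniformly random rank $0$ element $\om_n$ that give an indecomposable idempotent.

If $D$ is the number of outer hooks on one side of $\om_n$, the same identification gives $\EE\binom Dj=\mu(n,2j)/\mu(n,0)$. For each $j$ this is bounded in $n$, so $\EE L_n^2$ is bounded. By \eqref{e:mu}, it is enough to show that $L_n$ converges in distribution.

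Arrange the points of $\om_n$ on a circle, labelled modulo $n$, so that each half becomes a matching drawn in a disc. Define a diagram $\om_\infty$ on $\mathbb Z$ as follows. On each side, independently give each integer a left bracket, a right bracket or a dot, with equal probabilities. Matching brackets form hooks, and dots are singletons. By recurrence of the associated random walk, almost surely all brackets are matched and every finite set is enclosed by a hook on each side.

Consider a non-crossing partial matching of a given interval of $m$ points. It occurs on a given side of $\om_\infty$ with probability $3^{-m}$. On a given side of $\om_n$ it occurs with probability $\mu(n-m,0)/\mu(n,0)$, which tends to $3^{-m}$. Apply this to the innermost hook enclosing $[-h,h]$ and everything under it. We find that, for each $h$, the set of hooks with an end in $[-h,h]$ converges in total variation.

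The hooks divide each half into faces. Call the face bordering the segment $(0,1)$ the \emph{root face} of that half. The outer hooks of $\om_n$ are those bounding the root faces, and whether a marking gives an idempotent depends only on the components containing them. A segment other than $(0,1)$ becomes a cut precisely when, on each side, its face is the root face or adjoins the root face across a marked hook. So $L_n$ is determined, by a rule independent of $n$, by these components, the root faces and their neighbouring faces.

All faces of $\om_\infty$ are finite. By Lemma \ref{l:query}, the component of a given point in $\om_n$ has more than $2h$ hooks with probability at most $2(1-\eta)^h$. This bound passes to $\om_\infty$, whose components are therefore almost surely finite too. Hence $L_n$ converges in distribution.

For odd $r$, append a strand of length $1$, and argue in the same way in degree $n+1$ and rank $r+1$. We now count the markings giving an idempotent whose last point carries two rays and whose only cut is just before that point. These conditions depend on the same data.
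\end{proof}

\subsection{Below the critical density}

A typical idempotent below the critical density turns out to have one indecomposable factor that absorbs the excess degree $n-r/x_c$. This is an instance of the single big jump principle for heavy-tailed sums; see \cite{Don}, for example. We prove directly the two-dimensional form that we need.

\begin{thm}\label{t:M}
For the Motzkin monoids, $0<x_c<1$. There are positive numbers $a_0,a_1,\dots$ such that, as $n\to\infty$,
\[
|E_r(\M_n)|=(1+o(1))\,\frac{a_r\,9^n}{(n-r/x_c)^3},
\]
uniformly for $r/n$ in compact subsets of $[0,x_c)$. Moreover, $a_r\sim a\,r\,t_c^{-r}$ as $r\to\infty$, for some $a>0$.
\end{thm}

\begin{proof}
By Proposition \ref{p:critical}, the series $I(1/9,\cdot)$ converges beyond $t_c$. The maximality of $t_c$ then shows that $f$ is a probability distribution. Let $(X,Y)$ have this distribution. The same proposition gives $\EE X<\infty$ and, by dominated convergence, $x_c=\EE Y/\EE X>0$. Put $\lambda=1/x_c$.

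Consider the random walk from the origin with step distribution $f$. By \eqref{e:F},
\[
G(n,r):=\sum_{k\ge0}f^{*k}(n,r)=e_{n,r}9^{-n}t_c^r,
\]
where $*$ denotes convolution. Put $v_r=\sum_nG(n,r)$. Since $Y=1$ has positive probability, each $v_r$ is positive, and the renewal theorem \cite[Chapter XIII]{Fel} gives $v_r\to1/\EE Y$. With $g$ as in Lemma \ref{l:limit}, let $b=v*g*v$. Then $b_r>0$ and $b_r\sim r\sum_sg_s/(\EE Y)^2$. We take $a_r=b_rt_c^{-r}$. It suffices to prove, for each small $\ep>0$, that
\begin{equation}\label{e:goal}
G(n,r)=\frac{b_r+o(r+1)}{(n-\lambda r)^3}\qquad\text{uniformly for }\lambda r\le(1-2\ep)n.
\end{equation}
Put $\delta=\ep/10$, and call a step \emph{big} if its first coordinate exceeds $\delta n$.

First consider the walks with no big step. Choose $\lambda'>\lambda$ so that $n-\lambda'r\ge\ep n$ throughout the range of \eqref{e:goal}. Put $V=X-\lambda'Y$ and $h=(\log n)/(2\delta n)$. Then $\EE V<0$ and $|V|\le\lambda'X$. Also $e^{hV}\le\sqrt n$ when $X\le\delta n$. So for large $n$,
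\[
\EE[e^{hV};X\le\delta n]\le1+h\,\EE[V;X\le\delta n]+O(h^2\sqrt n\log n)\le1-ch.
\]
These walks therefore contribute at most $e^{-h\ep n}\sum_k(1-ch)^k=O(n^{-4})$ to $G(n,r)$.

Next, let $\hat f$ be the restriction of $f$ to big steps. The walks with two marked big steps have total weight $(G*\hat f*G*\hat f*G)(n,r)$. Bound the first $\hat f(m,s)$ by $Ce^{-cs}n^{-3}$, and sum freely over the first coordinates of the other four factors. Since $v$ is bounded and $\sum_m\hat f(m,s)\le Ce^{-cs}n^{-2}$, the total is $O((r+1)^2n^{-5})$. A walk with $B\ge1$ big steps is counted $B$ times by $G*\hat f*G$, and $B-1\le\binom B2$. It follows that
\begin{equation}\label{e:jump}
G(n,r)=\sum_{s=0}^r\ \sum_{m<(1-\delta)n}(G*G)(m,r-s)\,f(n-m,s)+O\big((r+1)n^{-4}\big).
\end{equation}

Fix $\gamma>0$. By the strong law of large numbers, with probability $1-o(1)$ every position $(m,s)$ of the walk with $s\le n$ satisfies $|m-\lambda s|\le\gamma n$. The number of visits of the second coordinate to any one value is dominated by a fixed geometric random variable. The Cauchy--Schwarz inequality now gives
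\[
\sum_{|m-\lambda s|>\gamma n}G(m,s)=o(1)\qquad\text{uniformly for }s\le n.
\]
Thus $(G*G)(\cdot,r-s)$ has total mass $(v*v)_{r-s}=O(r+1)$, of which all but $o(r+1)$ lies within $2\gamma n$ of $\lambda(r-s)$.

Recall that $n-\lambda r\ge2\ep n>\delta n$. Since $\gamma$ is arbitrary, Lemma \ref{l:limit} shows that for each fixed $s$ the inner sum in \eqref{e:jump} equals
\[
\frac{(v*v)_{r-s}\,g_s+o(r+1)}{(n-\lambda r)^3}.
\]
By Proposition \ref{p:critical}, it is also at most $Ce^{-cs}(r+1)n^{-3}$ for every $s$. Summing over $s$ gives \eqref{e:goal}.
\end{proof}

\begin{rem}
Let $r=xn+O(1)$. By Theorems \ref{t:large} and \ref{t:M}, the polynomial factor in $|E_r(\M_n)|$ has order $n^{-2}$ for $0<x<x_c$, and order $n^{-1/2}$ for $x_c<x<1$. The logarithm of the growth rate is affine in $x$ on the first interval and strictly concave on the second.
\end{rem}

\section{Values and open problems}\label{s:values}

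Table \ref{tab} combines the values of $|E(\K_n)|$ from \cite{D2} with the meandric numbers from \cite{Jen}. Both rows are bounded, by Theorem \ref{t:K}. The constant supplied by our proof is far larger than these values suggest.

\begin{table}[ht]
\centering
\begin{tabular}{|c|rrrrr|}
\hline
$m$&3&6&9&12&15\\
\hline
$|E(\K_{2m-1})|/Q_m$&1.88&2.72&3.21&3.50&3.69\\
$|E(\K_{2m})|/Q_m$&3.88&7.08&9.07&10.34&11.19\\
\hline
\end{tabular}
\caption{Kauffman idempotents per meander, to two decimal places.}
\label{tab}
\end{table}

We expect each row to converge, but have not proved this. We also do not know whether $x_c>0$ for the Jones and Kauffman monoids; the proof of Proposition \ref{p:critical} relies on singletons to keep strands short. Finally, $x_c$, $t_c$ and $a_r$ are defined by series and limits for which we have no closed form, and our asymptotic formulae do not cover the boundary cases $r/n\to x_c$ and $r/n\to1$.

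\end{document}
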